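\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}

\title{Ferromagnetic, antiferromagnetic, and planar nematic extremal states\\ of $S=1$ quantum spin systems: a rigorous derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $S=1$ bilinear-biquadratic model on $\bbZ^d$, $d\ge2$, with nonnegative biquadratic coupling, at any temperature. We prove that the extremal components of every periodic Gibbs state either have the full internal symmetry, or break it in the way that Ueltschi predicted from random loop heuristics. In the nematic region they are invariant under time reversal, and the ordered ones are uniaxial and planar. We also extend infrared bounds to all periodic Gibbs states. This excludes the symmetric alternative at low temperatures in a part of the nematic region, for all $d\ge3$.
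\end{abstract}

\maketitle

\section{Introduction}

When a continuous symmetry is broken, the symmetric Gibbs state splits into a continuum of extremal states. Long-range order shows that a splitting occurs. It does not show which states appear, nor which symmetries they keep. The question is delicate for spin 1, since each site carries a dipole and a quadrupole. The quadrupole could be biaxial, or uniaxial with either sign, and it could come with a magnetization. Order could also be visible only in observables of several sites.

We study the Hamiltonian
\begin{equation}
H_\Lambda=-\sum_{\langle x,y\rangle}\bigl(J_1\,\vec S_x\cdot\vec S_y+J_2\,(\vec S_x\cdot\vec S_y)^2\bigr)
\end{equation}
on $\otimes_{x\in\Lambda}\bbC^3$, where $\Lambda\subset\bbZ^d$ is finite and the sum runs over nearest neighbors. Ueltschi \cite{U15} proposed a list of its extremal states for $J_2\ge0$. His most striking prediction is that the nematic states are \emph{planar}: they suppress the spin component along their axis, which is the opposite of the classical picture. The derivation assumes a Poisson-Dirichlet law for long loops and it is not rigorous.

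These predictions have since been supported by theorems on the complete graph \cite{BFU,Ryan} and by simulations on the cubic lattice \cite{CMUW}. On $\bbZ^d$, reflection positivity gives N\'eel or quadrupolar long-range order of torus states for certain parameters \cite{DLS,TTI,U13,Lees14,Lees16,BKN}. For the Heisenberg ferromagnet, $J_2=0$, spontaneous magnetization was proved recently \cite{OA1}, and so was the spherical law of the torus magnetization at low temperature in $d=3$ \cite{OA2}. The Poisson-Dirichlet law is now known for the unweighted interchange process at large times \cite{Kli}. We know of no earlier result that determines the unbroken symmetries of the spin 1 model with $J_2>0$ on $\bbZ^d$, or that excludes magnetic, biaxial, or axial order in its ordered nematic phase.

This article proves the predicted form of the extremal states in the whole half-plane $J_2\ge0$. The result covers all temperatures, all periodic Gibbs states, and all local observables. It uses neither loops nor reflection positivity. One part of the picture of \cite{U15} remains open: we do not prove that the ordered states form a \emph{single} orbit of the symmetry group. Some exception is to be expected there, since the nematic transition appears to be of first order \cite{CMUW}.

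Our main tool is a sign rule for matrix elements, valid in periodic Gibbs states. It is an infinite-volume relative of the Perron-Frobenius argument of Lieb and Mattis \cite{LM}, and its proof is a diamagnetic bound in the spirit of Vafa and Witten \cite{VW}. The rule holds in all rotated bases at once, and this leaves a single pattern of symmetry breaking.

Section \ref{sec phd} fixes the setting and Section \ref{sec results} contains the results. The sign rule is proved in Section \ref{sec sign} and applied in Section \ref{sec proof}. Infrared bounds are the subject of Section \ref{sec IR}.

\section{Phase diagram}
\label{sec phd}

We use the Cartesian basis $\vec e_1,\vec e_2,\vec e_3$ of $\bbC^3$, where $(S^i)_{jk}=-\ii\epsilon_{ijk}$. Rotations are then real matrices, time reversal is complex conjugation, and $(\vec a\cdot\vec S)^2=1-\kb{\vec a}{\vec a}$ for unit vectors $\vec a\in\bbR^3$. Let $T$ be the transposition of two sites and $Q=\sum_{i,j}\kb{\vec e_i\vec e_i}{\vec e_j\vec e_j}$. We have $\vec S\cdot\vec S=T-Q$ and $(\vec S\cdot\vec S)^2=Q+1$. Up to a constant, $H_\Lambda=-\sum_{e\subset\Lambda}\Phi_e$, where $e$ runs over edges and
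\begin{equation}
\label{Phi}
\Phi=J_1T+(J_2-J_1)Q=(J_1-J_2)\,\vec S\cdot\vec S+J_2T=J_1\,\vec S\cdot\vec S+J_2Q .
\end{equation}
The half-plane $J_2\ge0$ without the origin consists of five regions. Each has a symmetry group $G$, which acts transitively on a set $\caO$ of \emph{directions}. These are unit vectors $v\in\bbC^3$ up to a phase.
\begin{center}
\begin{tabular}{lllll}
\hline
 & region & parameters & $G$ & $\caO$\\
\hline
(F) & ferromagnetic & $0\le J_2<J_1$ & SO(3) & $v$ with $(\vec a\cdot\vec S)v=v$, $\vec a\in\mathbb S^2$\\
(U) & SU(3) & $J_1=J_2>0$ & U(3) & all $v$, that is, $\mathbb{CP}^2$\\
(N) & nematic & $0<J_1<J_2$ & SO(3) & real $v=\vec a$, that is, $\mathbb{RP}^2$\\
(U$'$) & staggered SU(3) & $J_1=0<J_2$ & U(3) & as in (U)\\
(A) & antiferromagnetic & $J_1<0\le J_2$ & SO(3) & as in (F)\\
\hline
\end{tabular}
\end{center}
An element $g\in G$ acts as $g$ on each site, except that it acts as $\bar g$ on odd sites in (U$'$) and (A). The corresponding automorphism $\alpha_g$ leaves every $\Phi_e$ invariant.

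Given a $3\times3$ matrix $B$, let $B^{(x)}$ denote $B$ acting at $x$. In (U$'$) and (A), and for odd $x$, it denotes the transpose of $B$ instead. In all cases $\alpha_g(B^{(x)})=(gBg^*)^{(x)}$. Notice that $\vec S^{(x)}=(-1)^x\vec S_x$ in the two staggered regions. For a state $\omega$ we define the density matrices $\rho_x$ by $\Tr\rho_xB=\omega(B^{(x)})$.

By Gibbs state we mean a KMS state if $\beta<\infty$, and an infinite-volume ground state if $\beta=\infty$. We rely on two standard facts.

First, let $F_\Lambda(\omega)=\omega(H_\Lambda)-\beta^{-1}\caS(\omega|_\Lambda)$, with $\caS$ the entropy, and let $F_\Lambda^{\min}$ be its minimum over all states. There is a constant $C$ such that, for all Gibbs states and all boxes,
\begin{equation}
\label{surface}
F_\Lambda(\omega)\le F_\Lambda^{\min}+C|\partial\Lambda| .
\end{equation}
This follows from local thermodynamic stability \cite{AS,BR}, by comparing $\omega$ with the product of the minimizer in $\Lambda$ and of $\omega|_{\Lambda^{\rm c}}$.

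Second, a Gibbs state has a central decomposition $\langle\cdot\rangle=\int\omega\,\dd\mu(\omega)$, and $\mu$ inherits its symmetries \cite{BR}. The measure $\mu$ is carried by factor Gibbs states, which we call extremal. For $\beta<\infty$ they are exactly the extreme points of the set of Gibbs states. Extremal states are clustering: for local $A,A'$ and translations $\tau_y$, we have $\omega(A\,\tau_yA')-\omega(A)\omega(\tau_yA')\to0$ as $y\to\infty$.

A state is periodic if it is invariant under $\ell\bbZ^d$ for some $\ell$, which we take even. Its components need not be periodic. The proofs only use that $\mu$ is an $\ell\bbZ^d$-invariant probability measure on extremal Gibbs states.

\section{Nature of extremal states}
\label{sec results}

\begin{theorem}
\label{thm main}
Let $d\ge2$ and $0<\beta\le\infty$, and let $(J_1,J_2)$ belong to one of the five regions. Let $\mu$ be the decomposition of a periodic Gibbs state. For $\mu$-almost every $\omega$, either $\omega$ is $G$-invariant, or there exist a direction $v\in\caO$ and numbers $m_x\ge0$, not all zero, with the following properties.
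\begin{itemize}
\item[(a)] The subgroup of $G$ that leaves $\omega$ invariant is exactly the stabilizer of the line $\bbC v$.
\item[(b)] In {\rm(F)} and {\rm(A)}, with $\vec a$ the axis of $v$, we have $\omega(\vec S^{(x)})=m_x\vec a$ and $\omega\bigl((\vec a\cdot\vec S_x)^2\bigr)\ge\frac23$ for all $x$.
\item[(c)] In {\rm(U)}, {\rm(U$'$)}, and {\rm(N)}, we have $\rho_x=\frac13(1-m_x)+m_x\kb vv$ for all $x$.
\end{itemize}
In {\rm(N)}, the state $\omega$ is invariant under time reversal in both alternatives.
\end{theorem}

In particular, this applies to every periodic extremal state. We call $\omega$ \emph{ordered} in the second alternative, and we set $m_x=0$ in the first. By the ergodic theorem the spatial mean $m$ of $(m_x)$ exists almost surely, and it is positive for almost every ordered state.

\subsection{The ferromagnetic and antiferromagnetic phases}

The ordered states are collinear and they keep the rotations around $\vec a$. A component without magnetization is invariant under all rotations. Thus quadrupolar or higher multipolar order never occurs alone in (F) or (A), and spiral order is excluded.

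\subsection{Breaking SU(3) invariance}

The unbroken subgroup is ${\rm U}(1)\times{\rm U}(2)$, so the orbit of an ordered state is $\mathbb{CP}^2$. The labels in $\mathbb S^7$ that are used in \cite{U15} are therefore redundant.

\subsection{The spin nematic phase}

The unbroken subgroup is O(2). With $v=\vec a$ we have
\begin{equation}
\omega(\vec S_x)=0,\qquad \omega\bigl((\vec a\cdot\vec S_x)^2\bigr)=\tfrac23(1-m_x),
\end{equation}
so the ordered states are planar. Every observable $A$ that is odd under time reversal has $\omega(A)=0$. By clustering and dominated convergence, $\langle A\,\tau_yA'\rangle\to0$ in every periodic Gibbs state. In particular, $\langle\vec S_x\cdot\vec S_y\rangle\to0$ at all temperatures.

The next theorem excludes the symmetric alternative. Let $\gamma(k)=\frac1d\sum_i\cos k_i$, let $\dd k$ be the normalized Lebesgue measure on $[-\pi,\pi]^d$, and let
\begin{equation}
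I_d=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}\;\dd k .
\end{equation}

\begin{theorem}
\label{thm order}
Let $d\ge3$, $J_2=1$, and $J_1=u\in(0,\frac12]$. Assume that
\begin{equation}
\label{cond}
(1-u)(4-3u)\,I_d^2<\tfrac29 .
\end{equation}
There exist $\beta_0<\infty$ and $m_0>0$ such that the following holds for $\beta_0\le\beta\le\infty$. Almost every component of every periodic Gibbs state is a planar nematic state, with $m_x=m\ge m_0$ for all $x$.
\end{theorem}

The known values are $I_3\approx0.3499$, $I_4\approx0.2540$, and $I_5\approx0.2069$ \cite{U13,BU}. The integrand is convex in $\gamma$, which is a mean of $d$ i.i.d.\ variables, so $I_d$ decreases with $d$. Hence \eqref{cond} holds for $u\ge\frac38$ if $d=3$, for $u\ge\frac1{10}$ if $d=4$, and for all $u\in(0,\frac12]$ if $d\ge5$. Outside this range, Theorem \ref{thm main} describes the order whenever it is present.

\subsection{Decompositions and external fields}

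We now recover the formulas of \cite{U15}. Let $A_x=(S^3_x)^2-\frac23$ and $M_{xy}=\int m_xm_y\,\dd\mu$.

\begin{corollary}
In a $G$-invariant periodic Gibbs state, the direction of the ordered components is uniform on $\caO$ and independent of $(m_x)$. As $\|x-y\|\to\infty$,
\begin{align*}
\langle S^3_xS^3_y\rangle&=\tfrac13M_{xy}+o(1)\ \text{ in {\rm(F)}},&
\langle S^3_xS^3_y\rangle&=\tfrac16M_{xy}+o(1)\ \text{ in {\rm(U)}},&
\langle A_xA_y\rangle&=\tfrac4{45}M_{xy}+o(1)\ \text{ in {\rm(N)}}.
\end{align*}
The first two formulas hold in {\rm(A)} and {\rm(U$'$)}, respectively, with an extra factor $(-1)^{x-y}$.
\end{corollary}

\begin{proof}
The measure $\mu$ and the functions $m_x$ are $G$-invariant, which gives the first claim. By clustering, it remains to average $a_3^2$, $\langle v,S^3v\rangle^2$, and $(\frac13-a_3^2)^2$ over $\caO$. The results are $\frac13$, $\frac16$, and $\frac4{45}$.
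\end{proof}

Next, let $B$ be a Hermitian $3\times3$ matrix. In (F) and (A) we take it of the form $\vec n\cdot\vec S$. Let $f(h)$ be the free energy per site of $H_\Lambda-h\sum_xB^{(x)}$. Let $\langle\cdot\rangle_B$ be any limit point of the Gibbs states of this Hamiltonian on even tori, as $\Lambda\to\bbZ^d$ and then $h\to0+$. Finally, let $m^*$ be the supremum, over periodic Gibbs states, of the essential supremum of $m$.

\begin{corollary}
\label{cor field}
Assume that $\Tr B=0$, that $\lambda=\max_{v\in\caO}\langle v,Bv\rangle>0$, and that $m^*>0$. Then $-f'(0+)=\lambda m^*$. Almost every component of $\langle\cdot\rangle_B$ has $m=m^*$ and $\langle v,Bv\rangle=\lambda$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm main}, the density of $B$ in a periodic Gibbs state equals $\int m\langle v,Bv\rangle\dd\mu\le\lambda m^*$. Values arbitrarily close to $\lambda m^*$ are attained. Indeed, condition a suitable $\mu$ on $\{m>m^*-\eta\}$ and rotate each component to an optimal direction. Both operations preserve periodicity.

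By \eqref{surface} and the variational principle, the density in a periodic Gibbs state is at most $-f'(0+)$. The state $\langle\cdot\rangle_B$ is a periodic Gibbs state, and its density equals $-f'(0+)$ by concavity of $f$. So this density is $\lambda m^*$, which forces $m=m^*$ and $\langle v,Bv\rangle=\lambda$ almost surely.
\end{proof}

In (N), the perturbation $+h\sum_x(\vec n\cdot\vec S_x)^2$ therefore selects the axis $\vec a=\pm\vec n$. The opposite perturbation gives a state that is invariant under rotations around $\vec n$ and whose components have $\vec a\perp\vec n$. It is a uniform mixture of planar states over a great circle, as conjectured in \cite{U15}. The corresponding values of $\lambda$ are $\frac23$ and $\frac13$. Similarly, in (U) the Gell-Mann matrix $\lambda^8$ has a degenerate top eigenvalue, so it selects a mixture over $\mathbb{CP}^1$ rather than an extremal state.

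\section{A sign rule for periodic Gibbs states}
\label{sec sign}

For a complex number $z$, the notation $z\ge0$ means that $z$ is real and nonnegative.

\subsection{Bases and charges}

We use bases without sign problem. They are familiar from the loop representations \cite{U13,U15}. In (F) and (A) let
\[
b_1=-\tfrac1{\sqrt2}(\vec e_1+\ii\vec e_2),\qquad b_2=\vec e_3,\qquad b_3=\tfrac1{\sqrt2}(\vec e_1-\ii\vec e_2).
\]
Then $S^3$ is diagonal and $S^+=\sqrt2(\kb{b_1}{b_2}+\kb{b_2}{b_3})$. In the other regions let $b_i=\vec e_i$. In all cases $b_1\in\caO$. A configuration $\sigma\in\{1,2,3\}^X$ defines a product vector $|\sigma\rangle$, with factor $b_{\sigma_x}$ at $x$. On odd sites in (U$'$) and (A) we use $\bar b_{\sigma_x}$ instead.

The off-diagonal entries of $\Phi$ are nonnegative in this basis. This follows from the first expression in \eqref{Phi} for (U), (N), (U$'$), and from the second for (F). For (A) we use the third. There $Q=\sum_{i,j}\kb{ii}{jj}$, and $-\vec S\cdot\vec S$ has the matrix $S^3\otimes S^3+\frac12(S^+\otimes S^++S^-\otimes S^-)$. In this section we add a constant to $\Phi$ so that all its entries are nonnegative.

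A \emph{move} is a change of configuration on an edge $e$ that has a positive entry in $\Phi_e$. Two configurations are \emph{connected} in $X$ if they are related by a sequence of moves on edges of $X$.

A \emph{unit} is an operator $E=\prod_{x\in X}(\kb{b_{i_x}}{b_{j_x}})^{(x)}$ with $X$ finite. The units on $X$ are precisely the operators $\kb\sigma{\sigma'}$. Let $D$ be the subgroup of $G$ that is diagonal in the basis $(b_i)$. For $\zeta\in D$ we have $\alpha_\zeta(E)=\chi_E(\zeta)E$, and we call the character $\chi_E$ the \emph{charge} of $E$. The unit $\kb\sigma{\sigma'}$ is \emph{neutral}, $\chi_E=1$, exactly when $\sigma$ and $\sigma'$ have
\begin{itemize}
\item the same total $S^3$, in (F) and (A);
\item the same number of sites of each label, in (U);
\item the same numbers modulo 2, in (N);
\item the same differences, for each label, between the numbers of even and odd sites, in (U$'$).
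\end{itemize}

\begin{lemma}
\label{lem connect}
Let $X$ be a box with at least two sites and let $\kb\sigma{\sigma'}$ be a neutral unit on $X$. In {\rm(F)}, {\rm(A)}, {\rm(U)}, and {\rm(N)}, the configurations $\sigma,\sigma'$ are connected in $X$. In {\rm(U$'$)}, let $e$ be an edge disjoint from $X$. There is a box $X'\supset X\cup e$ such that $\sigma,\sigma'$ are connected in $X'$ whenever they are extended by a common configuration with equal labels on $e$.
\end{lemma}

\begin{proof}
In (F) and (A) the moves include the transfer of one unit of $S^3$ along an edge. These are the moves of an exclusion process with two places per site, which is irreducible at fixed particle number. In (U) the moves generate all permutations of the sites. In (N) we can in addition replace $(i,i)$ by $(1,1)$, until each of the labels 2 and 3 occurs at most once.

In (U$'$) the only moves are $(i,i)\to(j,j)$. Call an edge with equal labels a dimer. The sequence $(i,i,j)\to(j,j,j)\to(j,i,i)$ shows that a dimer can slide along any self-avoiding path. Sliding it back restores all labels.

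Let $x,y\in X$ have a common neighbor $o\in X$. Since $\bbZ^d\setminus\{x,y\}$ is connected, we can slide the dimer from $e$ to an edge $\{w,o\}$ without visiting $x$ or $y$. With labels listed in the order $(o;x,y,w)$, four moves give
\[
(l;i,j,l)\to(i;i,j,i)\to(j;j,j,i)\to(i;j,i,i)\to(l;j,i,l).
\]
After the dimer slides back, the only change is that $x$ and $y$ have exchanged their labels. Let $X'$ contain all the paths that are used. We can then permute each sublattice of $X$ at will. Whenever a label $i\ne1$ occurs on both sublattices, we bring two copies onto an edge and replace them by $(1,1)$. At the end, the number of copies of each label on each sublattice is the same for $\sigma$ and $\sigma'$.
\end{proof}

\subsection{A diamagnetic inequality}

The next proof inserts a sparse product of operators close to the identity, so that the error in \eqref{surface} becomes negligible. Hadas and Peled \cite{HP} use such products to obtain chessboard estimates for periodic Gibbs measures; see also \cite{BK}.

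\begin{lemma}
\label{lem dia}
If $\sigma,\sigma'$ are connected in a box $X$, then $\omega(\kb\sigma{\sigma'})\ge0$ for $\mu$-almost every $\omega$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\ne\sigma'$. Let $V=z\kb\sigma{\sigma'}+\bar z\kb{\sigma'}\sigma$ with $z\in\{-1,\ii,-\ii\}$. It is enough to show that $\omega(V)\le0$ almost surely.

If $\beta<\infty$, take an even integer $p$ and let $\delta=\beta/p$. If $\beta=\infty$, take any $\delta>0$ and let $p=\infty$. We write $\|\cdot\|_p$ for the Schatten norm, $|A|$ for the matrix of the moduli of the entries, and $\preceq$ for the entrywise order. For our values of $p$, the bound $|A|\preceq A'$ implies $\|A\|_p\le\|A'\|_p$.

Let $Y=\exp(\delta\sum_{e\subset X}\Phi_e)$. Its entries are positive between connected configurations, and zero otherwise. The entries of $VY$ have nonpositive real part, and they vanish unless both indices are connected to $\sigma$. Hence $|VY|\preceq KY$ for some $K=K(\delta)$, and for $\eta>0$,
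\begin{equation}
\label{local}
|(1+\eta V)Y|\preceq(1+K^2\eta^2)\,Y .
\end{equation}

Let $X_1,\dots,X_N\subset\Lambda$ be translates of $X$ by vectors of $\ell\bbZ^d$, at mutual distance at least 2. Let $V_j$ be the corresponding translates of $V$. Let $W_j$ be the sum of $\Phi_e$ over the edges of $\Lambda$ with exactly one endpoint in $X_j$. We have $\|W_j\|\le C_X$, where $C_X$ does not depend on $\delta$.

Expand $\e{-\delta H_\Lambda}$ as a Dyson series in the operators $W_j$. All terms have nonnegative entries. Let $M_J$ be the sum of the terms in which $W_j$ appears if and only if $j\in J$. For $j\notin J$, the matrix $M_J$ has the tensor factor $Y$ on $X_j$. Therefore \eqref{local} gives
\begin{align}
\Bigl|\prod_j(1+\eta V_j)\e{-\delta H_\Lambda}\Bigr|
&\preceq(1+K^2\eta^2)^N\sum_J\prod_{j\in J}(1+\eta|V_j|)\,M_J\nonumber\\
&=(1+K^2\eta^2)^N\sum_I\eta^{|I|}\prod_{j\in I}|V_j|\sum_{J\supset I}M_J .
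\end{align}
The last sum collects the terms in which every $W_j$, $j\in I$, appears at least once. Marking one appearance of each can only increase it. This bounds it entrywise by an integral, over $|I|$ times in $[0,\delta]$, of time-ordered products
\[
\e{-s_0H_\Lambda}W_{j_1}\e{-s_1H_\Lambda}\cdots W_{j_{|I|}}\e{-s_{|I|}H_\Lambda},\qquad\textstyle\sum_is_i=\delta .
\]
By H\"older's inequality with exponents $\beta/s_i$, each product has $p$-norm at most $C_X^{|I|}\|\e{-\delta H_\Lambda}\|_p$. The matrices $|V_j|$ have operator norm 1, and $\|\e{-\delta H_\Lambda}\|_p=\exp(-\delta F^{\min}_\Lambda)$. We obtain
\begin{equation}
\label{upper}
\log\Bigl\|\prod_j(1+\eta V_j)\e{-\delta H_\Lambda}\Bigr\|_p\le N(K^2\eta^2+C_X\delta\eta)-\delta F_\Lambda^{\min}.
\end{equation}

For $\eta\le\frac12$, let $L=\sum_j\log(1+\eta V_j)$. As operators, $L\ge\sum_j(\eta V_j-\eta^2)$. We use the Golden-Thompson inequality in the form $\|\e{L}\e{L'}\|_p\ge\|\e{L+L'}\|_p$ \cite[Thm IX.3.1]{Bha}, and then the variational principle. They show that the left side of \eqref{upper} is at least $\omega(L)-\delta F_\Lambda(\omega)$. Together with \eqref{surface}, this gives for every Gibbs state $\omega$
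\begin{equation}
\sum_j\omega(V_j)\le N\bigl((K^2+1)\eta+C_X\delta\bigr)+C\delta|\partial\Lambda|/\eta .
\end{equation}

Fix a periodic array of translates, and apply this bound to those in $\Lambda$ with $\omega(V_j)>0$. Integrating with respect to $\mu$ and letting $\Lambda\to\bbZ^d$, we get
\[
\int\omega(V)_+\,\dd\mu\le(K^2+1)\eta+C_X\delta .
\]
It remains to let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\subsection{The sign rule}

We write $\omega^g=\omega\circ\alpha_g$.

\begin{proposition}
\label{prop sign}
For $\mu$-almost every $\omega$, for all $g\in G$, and for all units $E_1,\dots,E_k$ with $\chi_{E_1}\cdots\chi_{E_k}=1$,
\begin{equation}
\label{sign}
\omega^g(E_1)\cdots\omega^g(E_k)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
There are countably many units, and $\omega^g(E)$ is continuous in $g$. So it is enough to treat a fixed $g$. Replacing $\mu$ by its image, we take $g=1$. By the Poincar\'e recurrence theorem, for almost every $\omega$ there is a sequence $y_n\to\infty$ in $\ell\bbZ^d$ with $\omega\circ\tau_{y_n}\to\omega$. Clustering then gives, for local observables,
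\begin{equation}
\label{recur}
\omega(A\,\tau_{y_n}A')\to\omega(A)\,\omega(A').
\end{equation}

A neutral unit $E$ is a sum of neutral units on a box. Outside (U$'$), Lemmas \ref{lem connect} and \ref{lem dia} give $\omega(E)\ge0$. In (U$'$), let $P_e$ be the projector onto equal labels on $e$. The two lemmas give $\omega(E\,\tau_{y_n}P_e)\ge0$ for large $n$, hence $\omega(E)\omega(P_e)\ge0$.

It remains to find an edge with $\omega(P_e)>0$. If there were none, then $\omega(Q_e)=0$ for all $e$, because $0\le Q_e\le3P_e$. The tracial state has maximal entropy and gives $Q_e$ the expectation $\frac13$. Its free energy would be lower than that of $\omega$ by a multiple of $|\Lambda|$, which contradicts \eqref{surface}. So $\omega(E)\ge0$ in (U$'$) as well.

Finally, $E_1\,\tau_{y_{n_2}}E_2\cdots\tau_{y_{n_k}}E_k$ is a neutral unit when the supports are disjoint. We let $n_k,\dots,n_2$ tend to infinity one after the other and use \eqref{recur}.
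\end{proof}

\section{From the sign rule to symmetry breaking}
\label{sec proof}

We prove Theorem \ref{thm main} for any state $\omega$ that satisfies \eqref{sign}. The rule extends to nonnegative combinations of units with a common charge, such as $(S^\pm)^{(x)}$ in (F) and (A). If $E,E'$ have the same charge, it gives $\omega^g(E)\overline{\omega^g(E')}\ge0$. Consequently:
\begin{itemize}
\item[($*$)] If $\omega^g$ vanishes on a combination, with positive coefficients, of units with a common charge, then it vanishes on each of these units.
\end{itemize}
We also need a continuous family $r_t\in G$, with $r_0=1$, such that $r_tb_1$ has positive coordinates in the basis $(b_i)$ for $0<t<\frac\pi2$. In (F) and (A) we take $r_t=\e{-\ii tS^2}$, which gives the coordinates $(\cos^2\frac t2,\frac1{\sqrt2}\sin t,\sin^2\frac t2)$. In the other regions we take rotations that give $(\cos t,\frac1{\sqrt2}\sin t,\frac1{\sqrt2}\sin t)$.

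\subsection{Time reversal}

In (N), every charge satisfies $\chi_E^2=1$. Then $\omega(E)^2\ge0$, so $\omega(E)$ is real for every unit. The units are real matrices in the Cartesian basis and they span the local observables. Hence $\omega$ is invariant under time reversal. In particular, the matrices $\rho_x$ are real.

\subsection{Absence of hidden order}

Assume that the order parameter vanishes at all sites. This means $\omega(\vec S_x)=0$ in (F) and (A), and $\rho_x=\frac13$ in the other regions. We show that $\omega$ is $G$-invariant.

Let $\mathcal J=\{2\}$ in (F) and (A), and $\mathcal J=\{2,3\}$ otherwise. For $j\in\mathcal J$ and all $g,x$, we have $\omega^g\bigl((\kb{b_1}{b_j})^{(x)}\bigr)=0$. In (F) and (A) this follows from ($*$) applied to $(S^+)^{(x)}$; in the other regions it is immediate. Given a finite set $X\ni x$, we expand the identity on $X\setminus\{x\}$ in diagonal units. By ($*$) again,
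\begin{equation}
\label{flip}
\omega^g\Bigl((\kb{b_1}{b_j})^{(x)}\prod_{y\in X\setminus\{x\}}(\kb{b_1}{b_1})^{(y)}\Bigr)=0 .
\end{equation}

Consider the function $\Psi(g)=\omega^g\bigl(\prod_{y\in X}(\kb{b_1}{b_1})^{(y)}\bigr)$. If $Z$ belongs to the Lie algebra of $G$, then $Zb_1$ is an imaginary multiple of $b_1$ plus a combination of the $b_j$ with $j\in\mathcal J$. The derivative of $\Psi(g\e{tZ})$ at $t=0$ is therefore a combination of the numbers \eqref{flip} and of their conjugates. It vanishes, and $\Psi$ is constant since $G$ is connected.

Now fix $t\in(0,\frac\pi2)$. For $\zeta\in D$,
\begin{equation}
\Psi(g\zeta r_t)=\sum_Ec_E\,\chi_E(\zeta)\,\omega^g(E),
\end{equation}
where the sum is over \emph{all} units on $X$. Every coefficient $c_E$ is positive, being a product of coordinates of $r_tb_1$. The left side does not depend on $\zeta$. By orthogonality of characters, the terms with a given nontrivial charge add up to zero, and by ($*$) each of them vanishes. Thus $\omega^g$ is $D$-invariant for every $g$. The conjugates of $D$ generate $G$, so $\omega$ is $G$-invariant.

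\subsection{The order parameter}

From now on we assume that the order parameter is nonzero at some site.

In (F) and (A), let $\vec s_x=\omega(\vec S^{(x)})$. Then $\omega^g\bigl((S^\pm)^{(x)}\bigr)=\vec s_x\cdot(g\vec e_1\pm\ii g\vec e_2)$. Choose $g$ so that $\vec s_x$ and $\vec s_y$ lie in the span of $g\vec e_1$ and $g\vec e_2$. The sign rule for $(S^+)^{(x)}$ and $(S^-)^{(y)}$ shows that one of the two vectors is a nonnegative multiple of the other. Hence $\vec s_x=m_x\vec a$ with $m_x\ge0$ and a common unit vector $\vec a$.

In the other regions, let $\rho=\rho_x+\rho_y$ for two sites $x,y$, possibly equal. The charges of $\kb{b_1}{b_2}$, $\kb{b_2}{b_3}$, and $\kb{b_3}{b_1}$ multiply to 1. Expanding the product and using \eqref{sign}, we get
\begin{equation}
\label{triple}
(g^*\rho g)_{12}\,(g^*\rho g)_{23}\,(g^*\rho g)_{31}\ge0\qquad\text{for all }g\in G .
\end{equation}
Some $g\in G$ diagonalizes $\rho$; in (N) this holds because $\rho$ is real. Let $\lambda_i$ be the eigenvalues, and let $Z$ be the antisymmetric matrix with $Z_{12}=Z_{23}=Z_{31}=1$. With $g\e{tZ}$ in place of $g$, the product \eqref{triple} equals
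\[
t^3(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)+O(t^4).
\]
It is nonnegative for both signs of $t$, so two eigenvalues coincide. Thus $\rho=c+c'\kb vv$ with $v\in\caO$. The product \eqref{triple} now equals $c'^3\prod_i|(g^*v)_i|^2$, which forces $c'\ge0$.

We have shown that the lowest eigenvalue of $\rho$ is degenerate. For $x=y$ this gives $\rho_x=\frac13(1-m_x)+m_x\kb{v_x}{v_x}$ with $m_x\ge0$. If $m_x,m_y>0$ and $v_x,v_y$ were not parallel, the lowest eigenvalue of $\rho_x+\rho_y$ would be simple. So the direction is common to all sites, which proves (c).

\subsection{The unbroken symmetries}

Fix a site $x$ with $m_x>0$. Let $g_0\in G$ be any element with $g_0b_1\in\bbC v$. Let $\zeta\in D$ and $t\in(0,\frac\pi2)$, and set $g=g_0\zeta r_t^{-1}$. Then $g^{-1}v$ is a multiple of $r_tb_1$.

In (F) and (A), it follows that $\omega^g\bigl((S^\pm)^{(x)}\bigr)=m_x\sin t>0$. In the other regions, it follows from (c) that $\omega^g\bigl((\kb{b_i}{b_j})^{(x)}\bigr)>0$ for all $i\ne j$. In both cases, the charge of any unit $E$ can be cancelled by finitely many of these operators. The sign rule gives
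\begin{equation}
\label{aligned}
\omega^g(E)\ge0\qquad\text{for every unit }E .
\end{equation}
Letting $t\to0$, we get $\chi_E(\zeta)\,\omega^{g_0}(E)\ge0$ for all $\zeta\in D$. A nontrivial character has mean zero, so $\omega^{g_0}(E)=0$ unless $E$ is neutral. Thus $\omega$ is invariant under $g_0Dg_0^{-1}$.

As $g_0$ varies, these groups generate the stabilizer of $\bbC v$. In (F) and (A) each of them is the group of rotations around $\vec a$. In (U) and (U$'$) their union is ${\rm U}(1)\times{\rm U}(2)$. In (N) they contain the half-turns around all axes perpendicular to $\vec a$, which generate O(2). No other element of $G$ preserves the order parameter. This proves (a).

Finally, in (F) and (A), property (a) gives $\rho_y=c_0+c_1\,\vec a\cdot\vec S+c_2(\vec a\cdot\vec S)^2$ at each site $y$. The bound \eqref{aligned} for $E=(\kb{b_1}{b_3})^{(y)}$ reads $\frac12c_2\sin^2t\ge0$. Then $\omega\bigl((\vec a\cdot\vec S_y)^2\bigr)=\frac23(1+c_2)\ge\frac23$. This completes (b), and the proof of Theorem \ref{thm main}.

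\section{Infrared bound for all periodic Gibbs states}
\label{sec IR}

We now prove Theorem \ref{thm order}. Infrared bounds are usually stated for torus states. We transfer them to other Gibbs states by using only \eqref{surface}. The final step uses the nearest-neighbor sum rule of Kennedy, Lieb, and Shastry \cite{KLS} and a variational bound on the energy, as in \cite{KK}.

\subsection{Gaussian domination}

Let $R^1,\dots,R^5$ be an orthonormal basis of the real symmetric traceless matrices, and let $R_x\cdot R_y=\sum_\alpha R^\alpha_xR^\alpha_y$. We have $R_x\cdot R_y=\frac12(T_{xy}+Q_{xy})-\frac13$. Up to a constant, the Hamiltonian on an even torus is
\[
\tfrac12\sum_{\langle x,y\rangle}\Bigl[\sum_\alpha(R^\alpha_x-R^\alpha_y)^2-(\tfrac12-u)\sum_i(S^i_x-S^i_y)^2\Bigr].
\]
The $R^\alpha$ are real, the $S^i$ are imaginary, and $u\le\frac12$. Gaussian domination \cite{DLS} therefore applies; see \cite{TTI,Lees14} for biquadratic models. It states that the partition function does not increase if $R^\alpha_x$ is replaced by $R_x^\alpha-\varphi_x$, for any real function $\varphi$.

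Let $R^\alpha[\varphi]=\sum_{\langle x,y\rangle}(\varphi_x-\varphi_y)(R^\alpha_x-R^\alpha_y)$ and $\|\nabla\varphi\|^2=\sum_{\langle x,y\rangle}(\varphi_x-\varphi_y)^2$, with sums over the edges of the torus. By the variational principle, every state $\varrho$ on a cube $\Lambda$ of even side satisfies
\begin{equation}
\label{GD}
F_\Lambda(\varrho)-F_\Lambda^{\min}\ge\varrho(R^\alpha[\varphi])-\tfrac12\|\nabla\varphi\|^2-C|\partial\Lambda| .
\end{equation}
The last term accounts for the change of boundary conditions. The case $\beta=\infty$ follows by taking a limit.

Take $\varrho=\omega|_\Lambda$ and $\varphi_x=\omega(R^\alpha_x)$. Then \eqref{surface} and \eqref{GD} give $\|\nabla\varphi\|^2=O(|\partial\Lambda|)$. Since $\mu$ is periodic, $\omega(R^\alpha_x)$ is almost surely independent of $x$. Thus $m_x=m$, and $\sum_\alpha\omega(R^\alpha_x)^2=\frac23m^2$.

It is now enough to prove that $\int m^2\dd\mu\ge m_0^2$ whenever $\mu$ is invariant under all lattice symmetries. Indeed, if $\{m<m_0\}$ had positive measure, we could condition on it and average over these symmetries. We assume this invariance from now on.

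\subsection{Weak measurements}

The following lemma takes the place of the Falk-Bruch inequality.

\begin{lemma}
\label{lem IR}
Let $\varphi$ be real and finitely supported, and let $A=R^\alpha[\varphi]$. For all $t\in\bbR$,
\begin{equation}
\bigl(t-\tfrac1{2\beta}\bigr)\langle A^2\rangle\le\tfrac12t^2\|\nabla\varphi\|^2+\tfrac18\langle[A,[H,A]]\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho$ be the density matrix of $\langle\cdot\rangle$ in $\Lambda$. Take translates $\varphi_1,\dots,\varphi_N$ of $\varphi$ that are far from one another and from $\partial\Lambda$, with $N$ of order $|\Lambda|$. Let $A_j=R^\alpha[\varphi_j]$. For small $\eta$ and $s\in\{\pm1\}^N$, define
\[
K_s=\prod_j\sqrt{\tfrac12(1+\eta s_jA_j)},\qquad p_s=\Tr\varrho K_s^2,\qquad\varrho_s=K_s\varrho K_s/p_s .
\]
Each edge meets the support of at most one $A_j$. An expansion in $\eta$ gives
\begin{equation}
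\label{energy}
\sum_sp_s\varrho_s(H_\Lambda)=\varrho(H_\Lambda)+\tfrac18N\eta^2\langle[A,[H,A]]\rangle+O(N\eta^4).
\end{equation}

Next we bound the loss of entropy. Let $P_\lambda$ be the joint spectral projectors of the $A_j$, and let $q_\lambda=\Tr\varrho P_\lambda$. Give the pair $(\lambda,s)$ the law $q_\lambda\prod_j\frac12(1+\eta s_j\lambda_j)$. The matrix $\varrho_s$ has the same spectrum as $\tilde\varrho_s=\varrho^{1/2}K_s^2\varrho^{1/2}/p_s$, and $\sum_sp_s\tilde\varrho_s=\varrho$. So $\caS(\varrho)-\sum_sp_s\caS(\varrho_s)$ is the mean relative entropy of $\tilde\varrho_s$ with respect to $\varrho$.

The channel $\lambda\mapsto\varrho^{1/2}P_\lambda\varrho^{1/2}/q_\lambda$ maps the law $q$ to $\varrho$, and the conditional law of $\lambda$ given $s$ to $\tilde\varrho_s$. By monotonicity of the relative entropy, the loss is at most the mutual information of $s$ and $\lambda$. The entropy of $s$ is at most $N\log2$, and the $s_j$ are independent given $\lambda$. Hence
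\begin{equation}
\label{entropy}
\caS(\varrho)-\sum_sp_s\caS(\varrho_s)\le\tfrac12N\eta^2\langle A^2\rangle+O(N\eta^4).
\end{equation}

Finally, apply \eqref{GD} to $\varrho_s$ with the function $t\eta\sum_js_j\varphi_j$. Since $\sum_sp_ss_j\varrho_s(A_j)=\eta\langle A^2\rangle$, we get
\[
\sum_sp_sF_\Lambda(\varrho_s)-F^{\min}_\Lambda\ge N\eta^2\bigl(t\langle A^2\rangle-\tfrac12t^2\|\nabla\varphi\|^2\bigr)-C|\partial\Lambda| .
\]
Combine this with \eqref{surface}, \eqref{energy}, and \eqref{entropy}. Divide by $N\eta^2$, let $\Lambda\to\bbZ^d$, and then let $\eta\to0$.
\end{proof}

\subsection{Lower bound on the order parameter}

For an operator $A=a_xR^\alpha_x+a_yR^\alpha_y$ on an edge, the double commutators are
\[
[A,[A,T]]=(a_x-a_y)^2[R^\alpha_x,[R^\alpha_x,T]],\qquad[A,[A,Q]]=(a_x+a_y)^2[R^\alpha_x,[R^\alpha_x,Q]].
\]
Further, $\sum_\alpha[R^\alpha,[R^\alpha,B]]=4B-B^{\rm T}-\Tr B$ for any $3\times3$ matrix $B$. Let $\varepsilon(k)=2d(1-\gamma(k))$, and on an edge let
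\[
\kappa_T=\langle4T-Q-1\rangle,\qquad\kappa_Q=\langle4Q-T-1\rangle .
\]
For $A^\alpha=\sum_xa_xR^\alpha_x$ with real, finitely supported $(a_x)$, we obtain
\begin{equation}
\sum_\alpha\langle[A^\alpha,[H,A^\alpha]]\rangle=\int|\hat a|^2c(k)\,\dd k,\qquad c(k)=2d\bigl[u\kappa_T(1-\gamma)+(1-u)\kappa_Q(1+\gamma)\bigr].
\end{equation}
The left side is nonnegative in a Gibbs state. So $c\ge0$, and the values $\gamma=\pm1$ give $\kappa_T,\kappa_Q\ge0$.

Let $\Gamma$ be the positive even measure such that $\langle R_0\cdot R_x\rangle=\int\e{\ii kx}\dd\Gamma(k)$. By clustering, $\Gamma(\{0\})=\frac23\int m^2\dd\mu$. We sum Lemma \ref{lem IR} over $\alpha$, noting that $\hat a=\varepsilon\hat\varphi$. Every nonnegative even continuous function is a uniform limit of functions $|\hat\varphi|^2$. Hence, as measures on $\{k\ne0\}$,
\[
\bigl(t-\tfrac1{2\beta}\bigr)\dd\Gamma\le\Bigl(\frac{5t^2}{2\varepsilon}+\frac c8\Bigr)\dd k\qquad\text{for all }t .
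\]
So $\Gamma$ has a density there. Optimizing over $t$ gives $\frac1{10}\varepsilon\Gamma^2\le\frac c8+\frac\Gamma{2\beta}$, and therefore
\begin{equation}
\label{IR}
\Gamma(k)\le\frac5{\beta\varepsilon(k)}+\frac12\sqrt{\frac{5c(k)}{\varepsilon(k)}} .
\end{equation}

Let $r=\langle R_x\cdot R_y\rangle$ for nearest neighbors, and let $w=u\kappa_T+(1-u)\kappa_Q$. We have $\kappa_T+\kappa_Q=6r$. Since $u\le\frac12$, this gives $w\le6(1-u)r$. Where $\gamma>0$, we have $c/\varepsilon\le w(1+\gamma)/(1-\gamma)$. The sum rule $r=\int\gamma\,\dd\Gamma$ and \eqref{IR} now give
\begin{equation}
\label{final}
\tfrac23\int m^2\dd\mu\ge r-I_d\sqrt{\tfrac{15}2(1-u)\,r}-\frac5\beta\int\frac{\gamma_+}{\varepsilon}\,\dd k .
\end{equation}
The last integral is finite for $d\ge3$.

It remains to bound $r$ from below. The product state $\otimes_x\vec e_3$ gives $uT+(1-u)Q$ the expectation 1, and the entropy per site is at most $\log3$. By \eqref{surface},
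\[
1-\frac{\log3}{d\beta}\le\langle uT+(1-u)Q\rangle=\tfrac13+\tfrac15w+\tfrac25r\le\tfrac13+\tfrac25(4-3u)\,r .
\]
Thus $r\ge\frac5{3(4-3u)}-O(\beta^{-1})$. Condition \eqref{cond} says precisely that $\frac5{3(4-3u)}>\frac{15}2(1-u)I_d^2$. For large $\beta$, the right side of \eqref{final} is then bounded below by a positive constant that does not depend on the state. This proves Theorem \ref{thm order}.

\medskip
In conclusion, the patterns of symmetry breaking predicted in \cite{U15} for $J_2\ge0$ are the only ones that occur in periodic Gibbs states. Under the assumptions of Theorem \ref{thm order}, every such state is a mixture of planar nematic states. Several questions are left open: the uniqueness of the ordered orbit, the exponential rate expected for spin correlations in the nematic region, and the existence of order in the rest of that region. The sign rule is not available for $J_2<0$, so our method says nothing about the staggered nematic phase.

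\end{document}
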